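# On the local comparison between the Fenchel–Nielsen and the length spectrum metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A surface of infinite topological type, with a chosen base hyperbolic structure, has a quasiconformal, a length spectrum and a Fenchel–Nielsen Teichmüller space. Alessandrini, Liu, Papadopoulos and Su showed that if the base structure has a pair of pants decomposition whose lengths are bounded above and away from zero, then on every ball the Fenchel–Nielsen distance is at most a constant times the length spectrum distance. We give a short proof of this theorem. Each twist parameter is given by one of two explicit smooth functions of at most seven geodesic lengths, and the theorem follows because a smooth function is Lipschitz on a cube.

## 1. Introduction

Let $\Sigma$ be an oriented surface of infinite topological type, with a pair of pants decomposition $\mathcal P=\{C_i\}$ and a base conformal structure $S_0$. These data determine three Teichmüller spaces: the quasiconformal space $(\mathcal T_{qc}(S_0),d_{qc})$, the length spectrum space $(\mathcal T_{ls}(S_0),d_{ls})$ and the Fenchel–Nielsen space $(\mathcal T_{FN}(S_0),d_{FN})$. Their definitions are given in §2. Wolpert's inequality (see [1]) yields

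$$\mathcal T_{qc}(S_0)\subset \mathcal T_{ls}(S_0)\qquad\text{and}\qquad d_{ls}\le d_{qc}. \tag{1}$$

The structure $S_0$ satisfies *Shiga's condition* if there are constants $\delta,M>0$ with

$$\delta\le l_{S_0}(C_i)\le M\qquad\text{for all } C_i\in\mathcal P. \tag{2}$$

Under this condition, Shiga [11] proved that $d_{ls}$ and $d_{qc}$ define the same topology on $\mathcal T_{qc}(S_0)$. Our purpose is to give a simpler proof of the following theorem, which is the main result of Alessandrini, Liu, Papadopoulos and Su in [3, Theorem 1.3].

**Theorem 1.1.** *Suppose that $S_0$ satisfies (2). Let $S\in\mathcal T_{ls}(S_0)$ and $D>0$. There is a constant $K$, depending only on $\delta$, $M$, $D$ and $d_{ls}(S_0,S)$, such that*

$$d_{FN}(S_1,S_2)\le K\,d_{ls}(S_1,S_2)$$

*for all $S_1,S_2\in\mathcal T_{ls}(S_0)$ with $d_{ls}(S,S_1)\le D$ and $d_{ls}(S,S_2)\le D$.*

By (1), this covers the balls of $\mathcal T_{qc}(S_0)$ for either metric. Increasing $K$ makes the inequality strict for $S_1\neq S_2$. As in [3], the theorem has the following consequence, which we deduce in §4.

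**Corollary 1.2.** *If $S_0$ satisfies (2), then $\mathcal T_{qc}(S_0)=\mathcal T_{ls}(S_0)=\mathcal T_{FN}(S_0)$, and the metrics $d_{qc}$, $d_{ls}$, $d_{FN}$ are locally bi-Lipschitz equivalent.*

We know of two earlier proofs of Theorem 1.1. The one in [3] follows the length of a dual curve along a twist deformation. It uses Wolpert's formulae for the first and second derivatives of this length [12], Kerckhoff's convexity theorem [8], a lower bound on intersection angles, and a case analysis on these angles. Šarić [10] proved a more general theorem, in which the lower bound in (2) is dropped and the twists are suitably rescaled. He first matches the length parameters of the two structures using Bishop's quasiconformal maps [6]. He then estimates the remaining twist using the first derivative formula, convexity and an angle estimate. We do not reprove this more general theorem.

The proof below uses no deformation, no angle estimate and no quasiconformal map. It treats changes of length and of twist at the same time. The length of a dual curve determines the hyperbolic *cosine* of the twist (or of half the twist), and $\cosh$ has no Lipschitz inverse near $0$. We twist the dual curve once in each direction and subtract the two formulae. This produces the hyperbolic *sine*, whose inverse is smooth on all of $\mathbb R$ (Proposition 3.3). The only geometric inputs are the formula for right-angled pentagons and the trace of a product of $2\times2$ matrices.

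The length formulae for dual curves are classical. See Buser [7, §3.3] and Okai [9], and [5] for the case of cusps. We derive them here so that the proof is complete. Recovering a twist from the lengths of a dual curve and of its Dehn twist is the idea of the classical $9g-9$ theorem. The closest use of this idea that we know is [4, Lemma 4.1], where Okai's formulae are used to show that each individual twist parameter is continuous for $d_{ls}$. Our contribution is to observe that the symmetric difference turns this argument into a uniform Lipschitz estimate.

## 2. The three spaces and their metrics

We follow the setting of [2, 3]. The holes of a pair of pants may be boundary curves or punctures, and $\mathcal P$ contains the boundary components of $\Sigma$. Structures are considered up to homotopy, the homotopies being free on the boundary. Each conformal structure $X$ carries its intrinsic hyperbolic metric, in which $\mathcal P$ is realized by geodesics that cut $X$ into hyperbolic pairs of pants [2, Theorem 4.5].

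Let $\mathcal S$ be the set of homotopy classes of simple closed curves that are not homotopic to a point or to a puncture. We write $l_X(\gamma)$ for the geodesic length of $\gamma\in\mathcal S$, and we give punctures length $0$. The three distances are

$$d_{qc}(X,Y)=\tfrac12\log\inf_f K(f),\qquad d_{ls}(X,Y)=\tfrac12\sup_{\gamma\in\mathcal S}\left|\log\frac{l_X(\gamma)}{l_Y(\gamma)}\right|,$$

$$d_{FN}(X,Y)=\sup_{C\in\mathcal P}\max\left(\left|\log\frac{l_X(C)}{l_Y(C)}\right|,\ \big|l_X(C)\theta_X(C)-l_Y(C)\theta_Y(C)\big|\right).$$

Here $f:X\to Y$ ranges over quasiconformal maps homotopic to the identity, and $K(f)$ is its dilatation. The term involving the twist angle $\theta$ is omitted for boundary components of $\Sigma$. Each Teichmüller space consists of the structures at finite distance from $S_0$ for the corresponding metric.

We recall how twists are measured. A hyperbolic pair of pants has three *seams*. These are the simple geodesic arcs joining distinct holes, which meet the boundary orthogonally or run out a cusp. They cut the pair of pants into two right-angled hexagons, exchanged by a reflection. At a cusp, a side of the hexagon degenerates to an ideal vertex.

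For an interior curve $C\in\mathcal P$ there are two cases.

**Case I.** The same pair of pants lies on both sides of $C$. Fix a simple closed curve $\omega$ that crosses $C$ once and misses the other curves of $\mathcal P$. On $X$, it is homotopic to the seam joining the two copies of $C$, followed by a geodesic segment running along $C$.

**Case II.** The curve $C$ lies between distinct pairs of pants $P$ and $P'$. Gluing them along $C$ alone gives a sphere with four holes. In it, fix a simple arc $\omega$ that crosses $C$ once and joins a hole on the side of $P$ to a hole on the side of $P'$. On $X$, it is homotopic, with its ends sliding on the holes, to a seam of $P$, followed by a segment along $C$, followed by a seam of $P'$.

In both cases, let $t_X(C)$ be the signed length of the segment along $C$, counted positively if one turns left on reaching $C$. A Dehn twist of $\omega$ along $C$ changes $t_X(C)$ by $\pm l_X(C)$. We may therefore choose $\omega$ so that

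$$0\le t_{S_0}(C)<l_{S_0}(C). \tag{3}$$

The twist angle is

$$\theta_X(C)=2\pi\,\frac{t_X(C)}{l_X(C)}+c(C), \tag{4}$$

where $c(C)$ is independent of $X$ and records the choice of origin. We normalize the origins so that $|\theta_{S_0}(C)|\le2\pi$, which gives $|c(C)|\le4\pi$. This includes the usual conventions $\theta_{S_0}(C)=0$ and $0\le\theta_{S_0}(C)<2\pi$. Any other uniform bound would only change the constant $K$. Some bound is necessary (Remark 3.4), and it is implicit in the identification of $\mathcal T_{FN}(S_0)$ with $\ell^\infty$ in [3].

## 3. On the twist parameters and the length spectrum distance

Fix an interior curve $C\in\mathcal P$ and a structure $X$, and write $\ell=l_X(C)$ and $t=t_X(C)$.

In Case I, let $h$ be the length of the seam joining the two copies of $C$, and let $a$ be the length of the third hole.

In Case II, let $\alpha\subset P$ be the simple geodesic arc from $C$ to itself that is orthogonal to $C$ at both ends. Let $h$ be its length, and let $a,b$ be the lengths of the other two holes of $P$. Define $\alpha',h',a',b'$ in the same way in $P'$.

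Put

$$G_1(\ell,a)=\left(\sinh^2\tfrac\ell2+\cosh^2\tfrac a4\right)^{1/2},$$

$$G_2(\ell,a,b)=\left(\sinh^2\tfrac\ell2+\cosh^2\tfrac a2+\cosh^2\tfrac b2+2\cosh\tfrac a2\cosh\tfrac b2\cosh\tfrac\ell2\right)^{1/2}.$$

These functions are smooth and at least $1$ for all real values of their arguments.

**Lemma 3.1.** *The product $\cosh\frac h2\,\sinh\frac\ell2$ equals $G_1(\ell,a)$ in Case I and $G_2(\ell,a,b)$ in Case II.*

*Proof.* In a right-angled pentagon, two adjacent sides $x,y$ and the side $z$ opposite their common vertex satisfy $\sinh x\sinh y=\cosh z$ [7, Theorem 2.3.4]. By passing to the limit, this also holds when $z=0$ is an ideal vertex.

In Case I, the perpendicular bisector of the seam cuts a hexagon into two congruent pentagons. Hence $\sinh\frac h2\sinh\frac\ell2=\cosh\frac a4$.

In Case II, the arc $\alpha$ is invariant under the reflection of $P$, and half of it cuts a hexagon into two pentagons. It divides the side on $C$ into segments of lengths $u$ and $w$, with $u+w=\ell/2$ and

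$$\sinh\tfrac h2\sinh u=\cosh\tfrac a2,\qquad \sinh\tfrac h2\sinh w=\cosh\tfrac b2 .$$

Multiplying the identity

$$\sinh^2(u+w)=\sinh^2u+\sinh^2w+2\sinh u\sinh w\cosh(u+w)$$

by $\sinh^2\frac h2$ gives $\sinh^2\frac h2\sinh^2\frac\ell2=G_2^2-\sinh^2\frac\ell2$.

In both cases, the lemma follows from $\cosh^2=1+\sinh^2$. ∎

Let $\omega_+$ and $\omega_-$ be the images of $\omega$ under the two Dehn twists along $C$, labelled so that their segments along $C$ have signed lengths $t+\ell$ and $t-\ell$. In Case I, set $\beta_\pm=\omega_\pm$. In Case II, let $\beta_\pm$ be the curve that bounds a regular neighborhood of the union of $\omega_\pm$ and the two holes it joins. The classes $\beta_\pm\in\mathcal S$ do not depend on $X$.

**Lemma 3.2.** *In Case I,*

$$\cosh\frac{l_X(\beta_\pm)}2=\cosh\frac h2\,\cosh\frac{t\pm\ell}2,\qquad l_X(\beta_\pm)\le h+|t|+\ell .$$

*In Case II, there is a number $A$, the same for both signs, such that*

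$$\cosh\frac{l_X(\beta_\pm)}2=\cosh\frac h2\cosh\frac{h'}2\,\cosh(t\pm\ell)+A,\qquad l_X(\beta_\pm)\le h+h'+2|t|+3\ell .$$

*Proof.* Identify the unit tangent bundle of the upper half-plane with $\mathrm{PSL}_2(\mathbb R)$, using the rightward horizontal unit vector at $i$. Moving a vector forward by $h$, and sliding it to its left by $s$ along the perpendicular geodesic, correspond to right multiplication by

$$R(h)=\begin{pmatrix}\cosh\frac h2&\sinh\frac h2\\ \sinh\frac h2&\cosh\frac h2\end{pmatrix}\qquad\text{and}\qquad T(s)=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix}$$

respectively. Multiplying out, we find

$$\tfrac12\operatorname{tr}\big(R(h)T(s)R(h')T(s')\big)=\cosh\tfrac h2\cosh\tfrac{h'}2\cosh\tfrac{s+s'}2+\sinh\tfrac h2\sinh\tfrac{h'}2\cosh\tfrac{s-s'}2 . \tag{5}$$

Recall that the holonomy of a closed geodesic of length $l$ has trace $\pm2\cosh\frac l2$. Write $\tau=t\pm\ell$.

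In Case I, the curve $\beta_\pm$ is homotopic to the seam followed by a segment of signed length $\tau$ along $C$. This path has length $h+|\tau|$ and holonomy $R(h)T(\tau)$. Apply (5) with $s=\tau$ and $h'=s'=0$.

In Case II, parametrize $C$ periodically by arc length, with $P$ on its left, so that the segment of $\omega_\pm$ runs from $0$ to $\tau$. The reflections of $P$ and $P'$ preserve $\alpha$ and $\alpha'$ and fix the feet of the seams. The ends of $\alpha$ are therefore at $-u$ and $u$, and those of $\alpha'$ are at $\tau-v$ and $\tau+v$, where $u,v\in(0,\ell/2)$ do not depend on the sign in $\tau$.

The arc $\alpha$, closed up by $[-u,u]$, encircles the hole at one end of $\omega_\pm$. The arc $\alpha'$, closed up by $[\tau-v,\tau+v]$, encircles the hole at the other end. So $\beta_\pm$ is homotopic to the closed path that follows

- $\alpha$ from $-u$ to $u$,
- then $C$ from $u$ to $\tau+v$,
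- then $\alpha'$ from $\tau+v$ to $\tau-v$,
- then $C$ from $\tau-v$ to $-u$.

This path crosses $C$ twice, in opposite directions. Measured to the left, its two segments along $C$ have signed lengths

$$s=\tau+(v-u),\qquad s'=\tau-(v-u).$$

Its holonomy is $R(h)T(s)R(h')T(s')$, so (5) gives the formula, with $A=\sinh\frac h2\sinh\frac{h'}2\cosh(v-u)$. Its length is $h+h'+|s|+|s'|\le h+h'+2|\tau|+\ell$. ∎

Let $\Lambda_X(C)$ denote the following list of lengths:

$$\Lambda_X(C)=\begin{cases}\big(\ell,\ a,\ l_X(\beta_+),\ l_X(\beta_-)\big)&\text{in Case I,}\\[2pt] \big(\ell,\ a,\ b,\ a',\ b',\ l_X(\beta_+),\ l_X(\beta_-)\big)&\text{in Case II.}\end{cases}$$

Each entry is the length of a puncture or of an element of $\mathcal S$, chosen independently of $X$.

**Proposition 3.3.** *There are smooth functions $F_1:\mathbb R^4\to\mathbb R$ and $F_2:\mathbb R^7\to\mathbb R$, independent of $\Sigma$, $C$ and $X$, such that $t_X(C)=F_1(\Lambda_X(C))$ in Case I and $t_X(C)=F_2(\Lambda_X(C))$ in Case II.*

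*Proof.* Put $\Delta=\cosh\frac{l_X(\beta_+)}2-\cosh\frac{l_X(\beta_-)}2$. Since $\cosh(x+y)-\cosh(x-y)=2\sinh x\sinh y$, Lemma 3.2 gives

$$\Delta=2\cosh\tfrac h2\sinh\tfrac\ell2\sinh\tfrac t2\qquad\text{and}\qquad\Delta=2\cosh\tfrac h2\cosh\tfrac{h'}2\sinh\ell\,\sinh t$$

in Cases I and II respectively. By Lemma 3.1, these equations become

$$t=2\operatorname{arsinh}\frac{\Delta}{2\,G_1(\ell,a)}\qquad\text{and}\qquad t=\operatorname{arsinh}\frac{\Delta\,\tanh\frac\ell2}{4\,G_2(\ell,a,b)\,G_2(\ell,a',b')} .$$

The denominators never vanish, so the right-hand sides are smooth on $\mathbb R^4$ and $\mathbb R^7$. ∎

**Proof of Theorem 1.1.** Let $C\in\mathcal P$ be an interior curve. We first bound the entries of $\Lambda_{S_0}(C)$. On $S_0$, condition (2) gives $G_1,G_2\le3\cosh^2\frac M2$. By Lemma 3.1, the lengths $h$ and $h'$ are then at most

$$H=2\operatorname{arcosh}\frac{3\cosh^2(M/2)}{\sinh(\delta/2)} .$$

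By (3) and Lemma 3.2, every entry of $\Lambda_{S_0}(C)$ is at most $2H+5M$.

Both $S_1$ and $S_2$ lie within length spectrum distance $r=D+d_{ls}(S_0,S)$ of $S_0$. Hence all entries of $\Lambda_{S_1}(C)$ and $\Lambda_{S_2}(C)$ belong to $[0,L]$, where

$$L=e^{2r}(2H+5M).$$

Write $d=d_{ls}(S_1,S_2)$. Since $|x-y|\le L\,|\log(x/y)|$ for $x,y\in(0,L]$, corresponding entries of the two lists differ by at most $2Ld$.

Being smooth, $F_1$ and $F_2$ are Lipschitz for the sup norm on the cubes $[0,L]^4$ and $[0,L]^7$, with a constant $N$ that depends only on $L$. Proposition 3.3 gives

$$|t_{S_1}(C)-t_{S_2}(C)|\le2NL\,d .$$

By (4), we have $l_X(C)\theta_X(C)=2\pi t_X(C)+c(C)\,l_X(C)$ with $|c(C)|\le4\pi$. Therefore

$$\big|l_{S_1}(C)\theta_{S_1}(C)-l_{S_2}(C)\theta_{S_2}(C)\big|\le4\pi L(N+2)\,d .$$

Finally, $|\log(l_{S_1}(C)/l_{S_2}(C))|\le2d$ for every $C\in\mathcal P$, boundary components included. Taking the supremum over $C$ proves the theorem, with $K=\max\{2,\ 4\pi L(N+2)\}$. ∎

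**Remark 3.4.** The constant has to depend on $d_{ls}(S_0,S)$. This dependence appears in [3, Theorem 1.3], but is omitted in the restatement [3, Theorem 3.5]. To see that it is needed, take two nearby structures $X,Y$ with $l_X(C)\ne l_Y(C)$, and apply the $n$-th power of the Dehn twist along $C$ to both. Their length spectrum distance is unchanged. But $l_X(C)\theta_X(C)-l_Y(C)\theta_Y(C)$ changes by $2\pi n\,(l_X(C)-l_Y(C))$, so their Fenchel–Nielsen distance tends to infinity. Shifting the origin $c(C)$ by $2\pi n$ has the same effect, which is why the origins must be normalized.

**Remark 3.5.** The proof applies unchanged to surfaces of finite type, and $K$ does not depend on the topology of the surface.

## 4. Comparison with the Teichmüller distance

To bring in the quasiconformal metric, we use the following result of Alessandrini, Liu, Papadopoulos, Su and Sun, as is done in [3]. It played no part in §3.

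**Theorem 4.1** ([2, Theorem 8.10]). *If $\sup_i l_{S_0}(C_i)<\infty$, then $\mathcal T_{qc}(S_0)=\mathcal T_{FN}(S_0)$, and the identity map between $d_{qc}$ and $d_{FN}$ is a locally bi-Lipschitz homeomorphism.*

**Proof of Corollary 1.2.** Theorem 1.1, applied with $S=S_1=S_0$ and $D$ arbitrary, shows that $\mathcal T_{ls}(S_0)\subset\mathcal T_{FN}(S_0)$. We thus have a cycle of inclusions

$$\mathcal T_{qc}(S_0)\longrightarrow\mathcal T_{ls}(S_0)\longrightarrow\mathcal T_{FN}(S_0)\longrightarrow\mathcal T_{qc}(S_0),$$

which are locally Lipschitz by (1), Theorem 1.1 and Theorem 4.1 respectively. Hence the three sets are equal. The inverse of each arrow is the composition of the other two, so it is also locally Lipschitz. ∎

## References

Statement numbers in [2], [3] and [4] refer to the arXiv versions.

[1] W. Abikoff, *The real analytic theory of Teichmüller space*, Lecture Notes in Math. 820, Springer, 1980.

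[2] D. Alessandrini, L. Liu, A. Papadopoulos, W. Su and Z. Sun, On Fenchel–Nielsen coordinates on Teichmüller spaces of surfaces of infinite type, *Ann. Acad. Sci. Fenn. Math.* 36 (2011), 621–659; arXiv:1003.0980.

[3] D. Alessandrini, L. Liu, A. Papadopoulos and W. Su, On local comparison between various metrics on Teichmüller spaces, *Geom. Dedicata* 157 (2012); arXiv:1012.2482.

[4] D. Alessandrini, L. Liu, A. Papadopoulos and W. Su, On various Teichmüller spaces of a surface of infinite topological type, *Proc. Amer. Math. Soc.* 140 (2012); arXiv:1008.2851.

[5] D. Alessandrini, L. Liu, A. Papadopoulos and W. Su, The behaviour of Fenchel–Nielsen distance under a change of pants decomposition, *Comm. Anal. Geom.* 20 (2012); arXiv:1105.0202.

[6] C. J. Bishop, Quasiconformal mappings of Y-pieces, *Rev. Mat. Iberoamericana* 18 (2002), 627–652.

[7] P. Buser, *Geometry and spectra of compact Riemann surfaces*, Progress in Math. 106, Birkhäuser, 1992.

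[8] S. P. Kerckhoff, The Nielsen realization problem, *Ann. of Math.* 117 (1983), 235–265.

[9] T. Okai, Effects of a change of pants decompositions on their Fenchel–Nielsen coordinates, *Kobe J. Math.* 10 (1993), 215–223.

[10] D. Šarić, Fenchel–Nielsen coordinates on upper bounded pants decompositions, *Math. Proc. Cambridge Philos. Soc.* 158 (2015); arXiv:1209.5819.

[11] H. Shiga, On a distance defined by the length spectrum on Teichmüller space, *Ann. Acad. Sci. Fenn. Math.* 28 (2003), 315–326.

[12] S. Wolpert, On the symplectic geometry of deformations of a hyperbolic surface, *Ann. of Math.* 117 (1983), 207–234.
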